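# TAIL OF A LINEAR DIFFUSION WITH MARKOV SWITCHING: A PROOF BY FIRST PASSAGE

Claude

*Autonomous unpublished manuscript*

Consider the equation $dY_t=a(X_t)Y_t\,dt+\sigma(X_t)\,dW_t$, where $X$ is a finite Markov jump process and $a$ has negative stationary mean. De Saporta and Yao showed that the limit law of $Y$ has all its moments if $a\le 0$, and an exact power tail otherwise. We give a short proof of this dichotomy, including the positivity of the tail constant and the value of the exponent. No renewal or Tauberian theorem is used. The limit comes from the convergence of the powers of one finite stochastic matrix.

**1. Introduction.** A common way to model changes of regime is to let a Markov chain select the coefficients of a linear equation. Diffusions of this kind were studied in Basak, Bisi and Ghosh (1996) and Guyon, Iovleff and Yao (2004). Although the noise is Gaussian, a single unstable regime is enough to give the stationary law a power tail. This was established in de Saporta and Yao (2005) by renewal theory. Our purpose is to prove their result by elementary means.

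The model has two components. The first is a stationary Markov jump process $X$ on $E=\{1,\dots,N\}$, $N>1$. Its jump rates $\lambda(i)$ are positive, and its jump kernel $q$ is irreducible with zero diagonal. We write $\mu$ for its invariant law and $Q(i,j)=\lambda(i)\,(q(i,j)-\mathbf 1_{i=j})$ for its generator. The second is the solution of

$$
dY_t=a(X_t)Y_t\,dt+\sigma(X_t)\,dW_t,\qquad t\ge0, \tag{1}
$$

where $a$ and $\sigma$ are real functions on $E$, $W$ is a standard Brownian motion, and $X$, $W$, $Y_0$ are independent. We always assume that

$$
\alpha=\sum_{i\in E}a(i)\mu(i)<0. \tag{2}
$$

The law of $Y_t$ then converges to a probability $\nu$ that does not depend on $Y_0$ [see Guyon, Iovleff and Yao (2004), or Proposition 1 below]. Both $a$ and $\sigma$ may vanish in some states. We exclude only $\sigma\equiv0$, for which $\nu$ is the point mass at $0$.

Here are the two theorems of de Saporta and Yao.

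THEOREM 1 (Light tail case). *Suppose that $\max_i a(i)\le0$. Then $\int|y|^s\,\nu(dy)<\infty$ for every $s>0$.*

THEOREM 2 (Heavy tail case). *Suppose that $\max_i a(i)>0$. Then there are $\kappa>0$ and $0<L<\infty$ such that*

$$
\lim_{t\to\infty}t^\kappa\,\nu(]t,+\infty[)=\lim_{t\to\infty}t^\kappa\,\nu(]-\infty,-t[)=L.
$$

We also recover their description of the exponent. Put

$$
s_1=\min_{i:\,a(i)>0}\frac{\lambda(i)}{a(i)},\qquad M_s(i,j)=\frac{\lambda(i)\,q(i,j)}{\lambda(i)-sa(i)},\quad 0\le s<s_1,
$$

and let $\rho$ denote the spectral radius. The equation $\rho(M_s)=1$ has exactly one solution in $]0,s_1[$, and this solution is $\kappa$.

The proofs of Theorem 2 known to us all rest on renewal theory. The original one discretizes time and applies a renewal theorem for systems. It then needs symmetrization inequalities, ladder heights and a second renewal theorem to show that $L>0$. A shorter route is indicated in Lindskog and Pal Majumder (2020): one samples at the returns of $X$ to a fixed state and, subject to moment conditions over a cycle, invokes the theorem of Kesten (1973) and Goldie (1991). Both the existence and the positivity of the limit are then supplied by that theorem. Alsmeyer and Behme (2026) treat much more general equations, with jumps, through an implicit renewal theorem in a Markovian environment. Bardet, Guérin and Malrieu (2010) show directly that the moment of order $s$ is finite if and only if $s<\kappa$, which is weaker than Theorem 2.

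Our proof uses two features of the model. First, $\nu$ is a Gaussian mixture whose variance is an exponential functional of a *continuous* process $S$. This process reaches each level $x$ without overshoot, so only the current regime has to be remembered at that time. The convergence of a finite Markov chain therefore replaces the renewal theorem. Second, the variance is the integral of a *nonnegative* function. Dropping the part accumulated before level $x$ gives a lower bound on the tail, and Markov's inequality shows that little has been lost. These two bounds prove at once that the limit exists, is finite and is positive.

Section 2 introduces the mixture and splits its variance at a first passage time. Section 3 contains the facts we need from Perron–Frobenius theory and the proof of Theorem 1. Section 4 deals with the regime at first passage, and Theorem 2 is proved in Section 5. The exponent is identified in Section 6. The letter $C$ denotes finite constants that depend only on the model and on the order $p$ of the moment considered.

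**2. Time reversal and a splitting equation.** Let $Z$ be the right-continuous jump process on $E$ with generator

$$
G(i,j)=\frac{\mu(j)\,Q(j,i)}{\mu(i)}.
$$

It is irreducible, with invariant law $\mu$. We write $\mathbb P_i$ when it starts from $i$, and $\mathbb P_\mu=\sum_i\mu(i)\mathbb P_i$. This process is the time reversal of $X$: under $\mathbb P_\mu$, $(Z_u)_{0\le u\le t}$ is distributed as the right-continuous version of $(X_{t-u})_{0\le u\le t}$. Let $\xi$ be a standard Gaussian variable independent of $Z$, and put

$$
S_t=\int_0^t a(Z_u)\,du,\qquad V(t)=\int_0^t e^{2S_u}\sigma^2(Z_u)\,du .
$$

The ergodic theorem gives $S_t/t\to\alpha<0$ almost surely. Moreover, $Z$ spends a positive time in a state where $\sigma\neq0$. Hence

$$
0<V(\infty)<\infty\qquad\mathbb P_i\text{-a.s., for every } i\in E. \tag{3}
$$

Representations of $\nu$ as a Gaussian mixture are known [see Bardet, Guérin and Malrieu (2010) and Lindskog and Pal Majumder (2020)]. We need the following one.

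PROPOSITION 1. *The law of $Y_t$ converges to the law $\nu$ of $\xi\,V(\infty)^{1/2}$ under $\mathbb P_\mu$.*

PROOF. Solving (1) gives

$$
Y_t=Y_0\exp\Big(\int_0^t a(X_v)\,dv\Big)+\int_0^t\exp\Big(\int_u^t a(X_v)\,dv\Big)\sigma(X_u)\,dW_u .
$$

The first term tends to $0$ almost surely, by (2). Given $X$, the second is centered Gaussian with variance

$$
\int_0^t\exp\Big(2\int_u^t a(X_v)\,dv\Big)\sigma^2(X_u)\,du .
$$

By time reversal, this variance is distributed as $V(t)$ under $\mathbb P_\mu$. So the second term is distributed as $\xi\,V(t)^{1/2}$, which converges almost surely to $\xi\,V(\infty)^{1/2}$. □

For $x\ge0$, define the *first passage time*

$$
T_x=\inf\{t\ge0:S_t=x\},\qquad\inf\varnothing=\infty .
$$

Since $S$ is continuous and starts from $0$, $T_x$ is nondecreasing in $x$, and $S\le x$ up to time $T_x$. On $\{T_x<\infty\}$, let $Z'_t=Z_{T_x+t}$, and mark with a prime the quantities built from $Z'$. Then $S_{T_x+t}=x+S'_t$, so that for $r\ge0$ and $0\le t\le\infty$,

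$$
T_{x+r}=T_x+T'_r,\qquad V(T_x+t)=V(T_x)+e^{2x}V'(t). \tag{4}
$$

By the strong Markov property, given the past up to $T_x$, the process $Z'$ is a copy of $Z$ started from $Z_{T_x}$. The same splitting is a familiar way to prove self-decomposability of exponential functionals of Lévy processes with one-sided jumps [see, e.g., Bertoin, Lindner and Maller (2008)].

**3. Study of a related matrix.** Let $D$ be the diagonal matrix with entries $a(i)$. For $s\ge0$, the matrix $G+sD$ is irreducible and nonnegative off the diagonal. Let $\eta(s)$ be the largest real part of its eigenvalues. The function $\eta$ is continuous and $\eta(0)=0$. By the Perron–Frobenius theorem, applied after adding a multiple of the identity, $\eta(s)$ is itself an eigenvalue. It has a positive right eigenvector $h_s$ and a positive left eigenvector $\mu_s$, which we normalize to be a probability.

The matrices $(\mathbb E_i[e^{sS_t}\mathbf 1_{Z_t=j}])_{i,j}$ form a semigroup in $t$ with derivative $G+sD$ at $0$. They therefore equal $e^{t(G+sD)}$ (the Feynman–Kac formula), and

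$$
\mathbb E_i\big[e^{sS_t}h_s(Z_t)\big]=e^{\eta(s)t}\,h_s(i). \tag{5}
$$

The next proposition and its proof are adapted from Bardet, Guérin and Malrieu (2010).

PROPOSITION 2. *We have $\eta(s)<0$ for all small $s>0$. If $\max_i a(i)>0$, there is $\kappa\in\,]0,s_1[$ such that $\eta(\kappa)=0$.*

PROOF. Since $G\mathbf 1=0$,

$$
\eta(s)=\mu_s(G+sD)\mathbf 1=s\sum_i a(i)\mu_s(i).
$$

As $s\to0$, every limit point $m$ of $\mu_s$ is a probability with $mG=0$, so it equals $\mu$. Hence $\eta(s)/s\to\alpha<0$.

If $\max_i a(i)>0$, choose $i$ with $\lambda(i)=s_1a(i)$. The $i$th diagonal entry of $G+s_1D$ vanishes, so

$$
\eta(s_1)\,h_{s_1}(i)=\sum_{j\ne i}G(i,j)\,h_{s_1}(j)>0 .
$$

The intermediate value theorem now gives $\kappa$. □

LEMMA 1. *For every $p\ge1$ and $i\in E$, we have $\mathbb E_i[V(T_1)^p]<\infty$.*

PROOF. Fix $0<s\le2$ with $\eta(s)<0$. On $\{t<T_1\}$ we have $S_t\le1$, hence $e^{2pS_t}\le e^{2p}e^{sS_t}$. Minkowski's integral inequality and (5) give

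$$
\mathbb E_i[V(T_1)^p]^{1/p}\le C\int_0^\infty\mathbb E_i[e^{sS_t}]^{1/p}\,dt\le C\int_0^\infty e^{\eta(s)t/p}\,dt<\infty.\qquad\square
$$

PROOF OF THEOREM 1. If $a\le0$, then $S\le0$ and $T_1=\infty$. By Proposition 1 and Lemma 1, for every $p\ge1$,

$$
\int|y|^{2p}\,\nu(dy)=\mathbb E|\xi|^{2p}\;\mathbb E_\mu[V(T_1)^p]<\infty.\qquad\square
$$

**4. The first passage chain.** In the rest of the paper, $\max_i a(i)>0$. We fix $\kappa$ as in Proposition 2 and write $h=h_\kappa$.

The regime at time $T_x$, viewed as a function of the level $x$, is a killed Markov chain. This fact and the exponential change of measure below are classical in the theory of fluid models [see Barlow, Rogers and Williams (1980) and Asmussen (1994, 1995)]. We prove what we use.

PROPOSITION 3. *There are constants $c_j\ge0$, not all zero, such that*

$$
\lim_{x\to\infty}e^{\kappa x}\,\mathbb P_\mu(T_x<\infty,\ Z_{T_x}=j)=c_j,\qquad j\in E .
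$$

PROOF. For $x\ge0$, define the matrix

$$
K_x(i,j)=e^{\kappa x}\,\frac{h(j)}{h(i)}\,\mathbb P_i(T_x<\infty,\ Z_{T_x}=j).
$$

By (4) and the strong Markov property, $K_{x+r}=K_xK_r$. By (5) and the Markov property, $e^{\kappa S_t}h(Z_t)$ is a martingale. It is bounded up to time $T_x$, and it tends to $0$ because $S_t\to-\infty$. Stopping at $t\wedge T_x$ and letting $t\to\infty$, we get

$$
h(i)=e^{\kappa x}\,\mathbb E_i\big[h(Z_{T_x})\mathbf 1_{T_x<\infty}\big].
$$

Thus $K_x$ is a stochastic matrix.

Choose $i_0$ with $a(i_0)=\max_i a(i)$ and put $t_0=1/(2a(i_0))$, so that $S\le1/2$ on $[0,t_0]$. From any initial state, there is a positive probability that $Z$ is at $i_0$ at time $t_0$ and stays there until $S$ reaches $1$. Hence $\delta=\min_iK_1(i,i_0)>0$.

We conclude by Doeblin's argument. Applying $K_1$ to a vector $\varphi$ does not increase its maximum or decrease its minimum, and it multiplies $\max\varphi-\min\varphi$ by at most $1-\delta$. So all the rows of $K_1^n$ converge to the same probability $\pi$. With $n=\lfloor x\rfloor$, each row of $K_x=K_{x-n}K_1^n$ is an average of rows of $K_1^n$. Therefore $K_x(i,j)\to\pi(j)$ as $x\to\infty$, and the proposition holds with

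$$
c_j=\frac{\pi(j)}{h(j)}\sum_i\mu(i)h(i).\qquad\square
$$

We can now extend Lemma 1 to an arbitrary level.

LEMMA 2. *Let $p\ge1$ satisfy $2p>\kappa$. Then, for all $x\ge0$,*

$$
\mathbb E_\mu[V(T_x)^p]\le C\,e^{(2p-\kappa)x}.
$$

PROOF. Let $k\ge0$ be an integer. The difference $V(T_{k+1})-V(T_k)$ vanishes if $T_k=\infty$. Otherwise it equals $e^{2k}V'(T'_1)$, by (4) at level $k$. The strong Markov property, Lemma 1 and Proposition 3 give

$$
\mathbb E_\mu\big[(V(T_{k+1})-V(T_k))^p\big]\le C\,e^{2pk}\,\mathbb P_\mu(T_k<\infty)\le C\,e^{(2p-\kappa)k}.
$$

Since $V(T_0)=0$ and $V(T_x)\le V(T_{\lfloor x\rfloor+1})$, Minkowski's inequality yields

$$
\mathbb E_\mu[V(T_x)^p]^{1/p}\le C\sum_{k=0}^{\lfloor x\rfloor}e^{(2-\kappa/p)k}\le C\,e^{(2-\kappa/p)x}.\qquad\square
$$

**5. Proof of Theorem 2.** Put $R=\xi^2V(\infty)$. By Proposition 1, for $t>0$,

$$
\nu(]t,+\infty[)=\nu(]-\infty,-t[)=\tfrac12\,\mathbb P_\mu(R>t^2).
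$$

Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $t^\kappa\,\mathbb P_\mu(R>t^2)$ as $t\to\infty$. We must show that $0<\ell_-=\ell_+<\infty$.

By (4), for every level $x\ge0$,

$$
R=\xi^2V(T_x)+e^{2x}R_x, \tag{6}
$$

where $R_x=\xi^2V'(\infty)$ if $T_x<\infty$, and $R_x=0$ otherwise. Fix $y>0$. Since $\xi$ is independent of $Z$, the strong Markov property gives

$$
\mathbb P_\mu(R_x>y^2)=\sum_j\mathbb P_\mu(T_x<\infty,\ Z_{T_x}=j)\,\mathbb P_j(R>y^2).
$$

Hence, by Proposition 3,

$$
\lim_{x\to\infty}(e^xy)^\kappa\,\mathbb P_\mu(R_x>y^2)=g(y),\qquad g(y)=y^\kappa\sum_jc_j\,\mathbb P_j(R>y^2). \tag{7}
$$

Each $\mathbb P_j(R>y^2)$ is positive, by (3) and because $\xi$ is unbounded. Thus $0<g(y)<\infty$.

*Lower bound.* By (6), $R_x>y^2$ implies $R>(e^xy)^2$. Taking $t=e^xy$ and letting the real number $x$ tend to infinity, we deduce from (7) that

$$
\ell_-\ge g(y)>0. \tag{8}
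$$

*Upper bound.* Fix $p\ge1$ with $2p>\kappa$, and let $\varepsilon>0$. By (6), Markov's inequality and Lemma 2,

$$
\begin{aligned}
\mathbb P_\mu\big(R>(1+\varepsilon)e^{2x}y^2\big)
&\le\mathbb P_\mu(R_x>y^2)+\mathbb P_\mu\big(\xi^2V(T_x)>\varepsilon e^{2x}y^2\big)\\
&\le\mathbb P_\mu(R_x>y^2)+C\,\varepsilon^{-p}y^{-2p}e^{-\kappa x},
\end{aligned}
$$

where $C$ does not depend on $x$, $y$ or $\varepsilon$. Multiply by $t^\kappa$, with $t=(1+\varepsilon)^{1/2}e^xy$, and let $x\to\infty$. By (7),

$$
\ell_+\le(1+\varepsilon)^{\kappa/2}\big[\,g(y)+C\,\varepsilon^{-p}y^{\kappa-2p}\,\big]<\infty. \tag{9}
$$

*Conclusion.* By (8), we may replace $g(y)$ with $\ell_-$ in (9). Letting $y\to\infty$ and then $\varepsilon\to0$ gives $\ell_+\le\ell_-$. Theorem 2 follows, with $L=\ell_-/2$. □

**6. Determination of $\kappa$.** It remains to express the exponent through the matrices $M_s$, which are nonnegative and irreducible for $0\le s<s_1$.

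PROPOSITION 4. *The number $\kappa$ is the only $s\in\,]0,s_1[$ for which $\rho(M_s)=1$.*

PROOF. Let $w$ be the row vector with entries $\mu(i)h(i)$. By the definition of $G$, the equation $(G+\kappa D)h=0$ reads $w(Q+\kappa D)=0$. We also have $Q+\kappa D=\Delta(M_\kappa-I)$, where $\Delta$ is diagonal with entries $\lambda(i)-\kappa a(i)>0$. So $w\Delta$ is a positive left eigenvector of $M_\kappa$ for the eigenvalue $1$, and $\rho(M_\kappa)=1$.

For uniqueness, it suffices to show that $\rho(M_r)=1$ and $0<s<r<s_1$ imply $\rho(M_s)<1$. Take a positive vector $\varphi$ with $M_r\varphi=\varphi$, and put $\theta=s/r$. Using the concavity of $u\mapsto u^\theta$ twice, we get

$$
\sum_jq(i,j)\varphi(j)^\theta\le\Big(\sum_jq(i,j)\varphi(j)\Big)^\theta=\Big(1-\frac{ra(i)}{\lambda(i)}\Big)^\theta\varphi(i)^\theta\le\Big(1-\frac{sa(i)}{\lambda(i)}\Big)\varphi(i)^\theta .
$$

The last inequality is strict when $a(i)\ne0$. Hence $M_s\varphi^\theta\le\varphi^\theta$, with strict inequality in at least one coordinate. Multiplying on the left by a positive Perron–Frobenius eigenvector of $M_s$ gives $\rho(M_s)<1$. □
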